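\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\renewcommand{\k}{\mathbf{k}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Cones over self-associated point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cone over a general self-associated set of $2g-2$ points in $\mathbb P^{g-2}$
is a Gorenstein curve singularity. Stevens proved that it is smoothable exactly
when $g\leq 8$ or $g=10$. We give a proof that can be checked by hand and uses
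neither Deligne's formula nor the Mukai varieties. All non-smoothable cases,
including $g=9$, follow from one comparison of coefficients in a cubic polynomial.
It also shows that these cones have no non-trivial infinitesimal deformations
of negative weight.
\end{abstract}

\maketitle

\section*{Introduction}
A reduced curve singularity need not be a limit of smooth curves. This was
discovered by Mumford \cite{Mu}, and Pinkham \cite{Pi} and Greuel \cite{Gr} showed
that it already happens for a union $L_r^n$ of $r$ lines through the origin in
$\A^n$. Stevens found Gorenstein examples of this kind, the cones over Coble's
self-associated point sets \cite{Co}. He proved \cite[Thms. 4.5 and 4.7]{St} that
\textit{the general Gorenstein $L_{2g-2}^{g-1}$ is smoothable for $g\leq 8$ and
$g=10$, and not smoothable for $g=9$ and $g\geq 11$}. The purpose of this note is
to give a simpler proof of the whole statement (Theorem \ref{thm:main}).

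The proof in \cite{St} has four parts. For $g\geq11$ it is a short count of moduli,
which rests on Deligne's formula for the dimension of a smoothing component
\cite{De} and on Greuel's evaluation of that formula \cite{Gr}. For $g=9$ it
identifies the negative part of the versal deformation by means of the Lagrangian
Grassmannian $\operatorname{LG}(3,6)$. For $g\leq 8$ it uses classical results and
Petrakiev's theorems on linear sections of Mukai varieties \cite{Pe}. For $g=10$ it
is a computer calculation with a random example. Recently R\'ios Ortiz \cite{RO}
has obtained much finer results on canonical curves through self-associated sets,
among them that for $g=10$ the general set determines a unique curve. He works
with the universal negative deformation, cotangent cohomology and the Wahl map.

Our proof of non-smoothability is linear algebra. The squares of $2n$
self-associated vectors in $\k^n$ satisfy a linear relation. We show that the cone
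is not smoothable if this relation accounts for all their linear syzygies
(Proposition \ref{prop:syz}). To verify the condition we let the points collide in
pairs, in directions read off from a graph with $n=g-1$ vertices
(Proposition \ref{prop:graph}). The cube settles $g=9$, the Petersen graph $g=11$,
and one series of circulant graphs all $g\geq12$. This part quotes no theorem of
deformation theory. It gives more than the count of moduli, namely the vanishing
of $T^1$ in negative degrees.

That such a vanishing obstructs smoothing is an old principle, due to Schlessinger
\cite{Sc} and Pinkham \cite{Pi}. It was applied to Artinian Gorenstein algebras by
Iarrobino and Emsalem \cite{IE} and by Szafarczyk \cite{Sz}, and Stevens applied
it, by computer, to one particular $L_{26}^{13}$ \cite[Prop. 4.2]{St}. Our point
sets are written in the skew normal form of Betti and Kayser \cite{BK}. The
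reduction to syzygies and the computation with graphs appear to be new.

The smoothable cases are also treated together. We deduce them from the
injectivity of the Wahl map of a general curve, through the relation between this
map and the normal bundle \cite{Wa,BM}. The injectivity is due to Ciliberto and
Miranda \cite{CM} for $g\leq 8$ and to Ciliberto, Harris and Miranda \cite{CHM} for
$g=10$. We include a short proof of it, taking from \cite{CHM} the degeneration to
graph curves and the use of generalised Petersen graphs. Beyond textbook facts on
curves and Hilbert schemes, this part needs only Max Noether's theorem and the
smoothing of nodes.

\section{Preliminaries}

\subsection{}
The ground field $\k$ is algebraically closed of characteristic $0$. Let $V=\k^n$,
$n\geq2$, with basis $e_1,\dots,e_n$ and coordinates $x=(x_1,\dots,x_n)$. We multiply
vectors in the symmetric algebra $SV=\k[e_1,\dots,e_n]$. The space $S^dV$ is dual to
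the space of forms $f\in\k[x]$ of degree $d$, with
\[
\langle f,p^d\rangle=f(p),\qquad
\langle f,p^{d-1}v\rangle=\tfrac1d\,\partial_vf(p),
\]
where $\partial_v$ is the derivative in the direction $v\in V$.

Let $\Gamma\subset\P^{n-1}$ be a set of $2n$ distinct points, represented by vectors
$p_1,\dots,p_{2n}$ which span $V$. We write $I\subset\k[x]$ for the ideal of the cone
$L_{2n}^n$ over $\Gamma$, and $\mO=\k[x]/I$. The ideal $I$ contains no linear forms.

\begin{defn}
The set $\Gamma$ is \textit{self-associated} if $\sum\lambda_ip_i^2=0$ in $S^2V$ for
some non-zero scalars $\lambda_1,\dots,\lambda_{2n}$.
\end{defn}

For the matrix $P$ with columns $p_i$ the condition reads
$P\operatorname{diag}(\lambda)P^t=0$, so it says that $\Gamma$ is its own Gale
transform. Renumber and rescale so that $p_1,\dots,p_n$ is a basis and
$\lambda=(1,\dots,1,-1,\dots,-1)$, with $n$ entries of each sign. Then $P=(A,AQ)$
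with $A$ invertible and $Q$ orthogonal, and the sign of $p_{2n}$ can be chosen to
make $\det Q=1$. The family $\mathcal A_n$ of self-associated subsets of $\P^{n-1}$
is thus the image of an open subset of
$\operatorname{PGL}_n\times\operatorname{SO}_n$. It is irreducible, and
\begin{equation}\label{eq:dim}
\dim\mathcal A_n\leq n^2-1+\binom n2 .
\end{equation}

By \cite[Thm. 7.3]{EP} the ring $\mO$ is Gorenstein if and only if $\Gamma$ is
self-associated and the $p_i^2$ satisfy only one linear relation. The last
condition holds when no entry of $Q$ vanishes, as a relation is a pair of diagonal
matrices with $DQ=QD'$. So the \textit{general Gorenstein $L_{2n}^n$} is the cone
over a general member of $\mathcal A_n$. We make no other use of the Gorenstein
property.

\subsection{}
A one-parameter deformation of the cone is given by an ideal $J\subset\k[[x,t]]$
which reduces to $I\k[[x]]$ for $t=0$ and is flat: $tH\in J$ implies $H\in J$. The
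cone is \textit{smoothable} if some such deformation has smooth generic fibre. The
following lemma is the principle of Schlessinger and Pinkham; its hypothesis says
that $T^1$ vanishes in degrees $<0$.

\begin{lemma}\label{lem:neg}
If every $\k[x]$-linear map $I\to\mO$ of degree $<0$ is of the form $\partial_v$,
$v\in V$, then the cone is not smoothable.
\end{lemma}

\begin{proof}
Let $J$ be a deformation. Take homogeneous generators $f_j$ of $I$, of degrees
$q_j\geq2$. Any lifts $F_j\in J$ generate $J$. Suppose that
\begin{equation}\label{eq:order}
F_j\in(x)^{q_j}+(t^m)\quad\text{for all }j,
\end{equation}
as is the case for $m=1$. Let $f_j'$ be the part of degree $<q_j$ of the coefficient
of $t^m$ in $F_j$. We claim that $f_j\mapsto f_j'$ defines a map $I\to\mO$.

Let $\sum r_jf_j=0$ be a homogeneous relation of degree $d$. Consider lifts
$R_j\in(x)^{d-q_j}$ of the $r_j$ with $\sum R_jF_j=t^lH$, where $(x)^k=(1)$ for
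$k\leq0$. For $l=1$ we can take $R_j=r_j$. By flatness $h=H|_{t=0}$ lies in
$I\k[[x]]$. If $l<m$, then $h\in(x)^d$ by \eqref{eq:order}, so $h=\sum r_j'f_j$ with
$r_j'\in(x)^{d-q_j}$, and replacing $R_j$ by $R_j-t^lr_j'$ increases $l$. When $l=m$,
the part of $h$ of degree $<d$ is $\sum r_jf_j'$, which therefore lies in $I$. This
proves the claim.

All homogeneous components of this map have negative degree, so
$f_j'\equiv\partial_vf_j$ modulo $I$ for some $v$. After substituting $x-t^mv$ for $x$
and changing the $F_j$ by elements of $t^mJ$, we have \eqref{eq:order} for $m+1$. The
translations converge $t$-adically, and in the limit $J\subset(x)^2$. The generic
fibre then has embedding dimension $n\geq2$ at $x=0$.
\end{proof}

\section{Linear syzygies}

\subsection{}
Let $\Gamma$ be self-associated and let $W\subset S^2V$ be the span of the $p_i^2$.
As $\dim W\leq2n-1$, the subspace $WV\subset S^3V$ has dimension at most $2n^2-n$.
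Equality is an open condition on $\mathcal A_n$.

\begin{prop}\label{prop:syz}
If $n\geq3$ and $\dim WV=2n^2-n$, then the cone over $\Gamma$ satisfies the
hypothesis of Lemma \ref{lem:neg}, so it is not smoothable.
\end{prop}

\begin{proof}
Scale the vectors so that $\sum p_i^2=0$. The assumption means that
$\sum p_i^2u_i=0$, with $u_i\in V$, only if all $u_i$ are equal.

Let $\vp\colon I\to\mO$ be homogeneous. The cone is smooth at $p_i$, and
$f\mapsto\vp(f)(p_i)$ is a linear function on its conormal space $I/\m_{p_i}I$. So
there are vectors $v_i$, unique modulo $p_i$, with
\[
\vp(f)(p_i)=\partial_{v_i}f(p_i)\quad\text{for all }f\in I.
\]
They determine $\vp$, since a form vanishing at all $p_i$ lies in $I$.

Let $\vp$ have degree $-1$. For a cubic $f\in I$ the image $\vp(f)$ is a quadric, so
\[
3\,\Bigl\langle f,\sum p_i^2v_i\Bigr\rangle=\sum\vp(f)(p_i)
=\Bigl\langle\vp(f),\sum p_i^2\Bigr\rangle=0 .
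\]
The annihilator of $I_3$ is spanned by the $p_i^3$. Hence
$\sum p_i^2(v_i-c_ip_i)=0$ for some $c_i\in\k$. All $v_i-c_ip_i$ are then equal to
one vector $v$, and $\vp=\partial_v$.

Let $\vp$ have degree $-d\leq-2$, and fix $i$. Choose $j,k$ with $p_i,p_j,p_k$
independent, and a linear form $l$ taking the values $1,0,0$ on them. We know that
$l^{d-1}\vp=\partial_v$ for some $v$. Comparing normal vectors gives
$v\in\k p_j\cap\k p_k=0$ and $v_i\equiv v$ modulo $p_i$. As $i$ was arbitrary, $\vp=0$.
\end{proof}

\subsection{}
We construct point sets with this property from graphs. All graphs are without
loops and multiple edges.

\begin{prop}\label{prop:graph}
Suppose that there is a graph with $n$ vertices and without triangles, such that
for every vertex $a$
\begin{enumerate}
\item[(i)] some three neighbours of $a$ have no common neighbour besides $a$,
\item[(ii)] deleting $a$ and its neighbours leaves a connected graph.
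\end{enumerate}
Then $\dim WV=2n^2-n$ for general $\Gamma\in\mathcal A_n$.
\end{prop}

\begin{proof}
Take a skew-symmetric matrix with $s_{ab}=\pm1$ if $ab$ is an edge and $s_{ab}=0$
otherwise, and put $y_a=\sum_bs_{ab}e_b$. Then $\sum e_ay_a=0$, so
$\sum(e_a+\ve y_a)^2=\sum(e_a-\ve y_a)^2$. For general $\ve\in\k$ the $2n$ points
$e_a\pm\ve y_a$ are distinct and span $V$, so they are self-associated. The space
$W$ contains $e_ay_a$ and $z_a=e_a^2+\ve^2y_a^2$. Because
$z_ay_a-(e_ay_a)e_a=\ve^2y_a^3$, the space $WV$ contains the $2n^2$ cubics
\[
z_ae_c,\qquad e_ay_ae_c\quad(c\neq a),\qquad y_a^3 .
\]
By semicontinuity it suffices to show that for $\ve=0$ these cubics span a space
of dimension at least $2n^2-n$. For $\ve=0$ the first $n^2$ of them are exactly the
monomials that are not square-free. We must therefore show that, modulo these
monomials, the other $n^2$ satisfy at most $n$ independent relations.

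The square-free part of
$\sum_{a\neq c}u_{ac}\,e_ay_ae_c+\sum_a\gamma_ay_a^3$ is that of
\[
\sum_{\text{edges }ab}\ \sum_{c\neq a,b}s_{ab}(u_{ac}-u_{bc})\,e_ae_be_c
+\sum_a\gamma_ay_a^3 .
\]
Suppose that it vanishes. A square-free cubic monomial is a triple of vertices.
The triples in the first sum contain an edge. Those in $y_a^3$ consist of neighbours
of $a$, so they contain none. We compare coefficients according to the number of
edges.

\textit{No edge.} The triple given by (i) occurs only in $y_a^3$. Hence $\gamma_a=0$.

\textit{One edge.} If $ab$ is the only edge in $\{a,b,c\}$, then $u_{ac}=u_{bc}$. By
(ii) it follows that $u_{ac}$ has the same value $u_c$ for all $a\neq c$ not adjacent
to $c$.

\textit{Two edges.} If $b$ and $c$ are distinct neighbours of $a$, we now get
\[
s_{ab}(u_{ac}-u_c)+s_{ac}(u_{ab}-u_b)=0 .
\]
So for fixed $a$ any two of the numbers $(u_{ab}-u_b)/s_{ab}$, with $b$ a neighbour of
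$a$, add up to zero. There are at least three of them, so they all vanish.

Thus $u_{ac}=u_c$ for all $a\neq c$, and the relation is determined by the $n$
numbers $u_c$.
\end{proof}

\begin{ex}\label{ex:nonsm}
Such graphs exist for $n=8$ and for all $n\geq10$.

For $n=8$ take the cube and for $n=10$ the Petersen graph. Both are trivalent
without triangles, and no two vertices have the same neighbours. The graph left in
(ii) is a star with three edges for the cube, and a hexagon for the Petersen graph.

For $n\geq11$ join each $a\in\Z/n$ to $a\pm1$ and $a\pm3$. A sum of three steps is odd
and of absolute value at most $9$, so there are no triangles. By symmetry we only
check $a=0$. The vertices $3$ and $-3$ have no common neighbour besides $0$, except
for the vertex $6$ when $n=12$, and that is not adjacent to $1$. So the triple
$\{-3,1,3\}$ satisfies (i). The graph left in (ii) contains the path $4,5,\dots,n-4$,
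and its two other vertices $2$ and $n-2$ are joined to $5$ and $n-5$.
\end{ex}

\section{Canonical curves}

\subsection{}\label{ssc:sweep}
Let $C\subset\P^n$ be a smooth canonical curve of genus $g=n+1$, so that
$\mO_C(1)=K$, and suppose that the hyperplane $x_0=0$ cuts it transversally in
$\Gamma$. By Max Noether's theorem \cite[p. 117]{ACGH} the homogeneous coordinate
ring of $C$ is $R=\bigoplus H^0(K^d)$. A section of $K^d$ vanishing on $\Gamma$ is
divisible by $x_0$, so $\Gamma$ spans the hyperplane and $R/x_0R=\mO$. The flat map
$x_0\colon\Spec R\to\A^1$ has its other fibres isomorphic to $C\setminus\Gamma$.
Therefore the cone over $\Gamma$ is smoothable. This is Pinkham's method of sweeping
out the cone \cite{Pi}.

The set $\Gamma$ is self-associated by the residue theorem. Indeed, for every
quadric $q$ the differential $q/x_0$ has residue $\lambda_iq(p_i)$ at the $i$-th point,
with $\lambda_i\neq0$ independent of $q$, and it has no other poles.

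The \textit{Wahl map} $\Phi\colon\bigwedge^2H^0(K)\to H^0(K^3)$ is given, in terms of
any local generator $\tau$ of $K$, by
$\vp\tau\wedge\psi\tau\mapsto(\vp\,d\psi-\psi\,d\vp)\tau^2$.

\begin{prop}\label{prop:wahl}
If $\Phi$ is injective for one canonical curve $C$ of genus $g=n+1$, then the general
$\Gamma\in\mathcal A_n$ is a hyperplane section of a smooth canonical curve.
\end{prop}

\begin{proof}
Let $N$ be the normal bundle of $C$ and put $\Omega=\Omega_{\P^n}|_C$. We have the exact
sequences
\[
0\to\Omega(2)\to K^{\oplus g}\to K^2\to0,\qquad
0\to N^*(2)\to\Omega(2)\to K^3\to0 .
\]
The first is exact on global sections by Noether's theorem, so $h^1(\Omega(2))=g$. In
the second the sections $x_idx_j-x_jdx_i$ of $\Omega(2)$ map to generators of the
image of $\Phi$. As $h^0(K^3)=5n$, Serre duality gives
\[
h^0(N(-1))=h^1(N^*(2))\leq g+5n-\binom g2=5n+1-\binom n2 .
\]
Fix a hyperplane transversal to $C$. The canonical curves transversal to it form an
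irreducible family of dimension $(3g-3)+(g^2-1)=n^2+5n$, which maps to
$\mathcal A_n$ by intersection. A tangent vector to the fibre through $C$ is a section
of $N$ vanishing on the hyperplane, that is, an element of $H^0(N(-1))$. So the image
has dimension at least $n^2-1+\binom n2$, and it is dense by \eqref{eq:dim}.
\end{proof}

\subsection{Graph curves}
Let $G$ be a connected trivalent graph with $2n$ vertices. Let $E$ be the vector space
generated by the oriented edges, with the relations that reversing an edge changes
its sign and that the three edges leaving a vertex have sum zero. Its dual $E^*$ is
the space of flows on $G$. For an edge $a$ let $E_a\subset E$ be the span of $a$ and the
four edges meeting it.

\begin{lemma}\label{lem:degen}
Suppose that the only alternating form $B$ on $E$ for which all $E_a$ are isotropic is
$B=0$. Then $\Phi$ is injective for the general curve of genus $n+1$.
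\end{lemma}

\begin{proof}
Let $C_0$ be the stable curve with rational components and dual graph $G$. It has
genus $n+1$, and the residues at the nodes identify $H^0(\omega_{C_0})$ with $E^*$.
There is a smoothing of $C_0$ over $\k[[t]]$ with local equation $xy=t$ at every node
\cite[\S1]{DM}. The sections of its relative dualising sheaf form a free module $M$
with $M/tM=E^*$. Injectivity of $\Phi$ is an open condition, so it suffices to prove
it for the generic fibre. If it fails, the kernel contains an element
$\sum\alpha_j\wedge\beta_j\in\bigwedge^2M$ whose reduction $B\in\bigwedge^2E^*$ is not zero.

At the node $a$ write $\alpha_j=\vp_j\,dx/x$ and $\beta_j=\psi_j\,dx/x$ with
$\vp_j,\psi_j\in\k[[x,y]]$. Along the fibres $d\vp=(D\vp)\,dx/x$, where
$D=x\partial_x-y\partial_y$. Hence
\[
\sum(\vp_jD\psi_j-\psi_jD\vp_j)=0 .
\]
Let $c_0,c_x,c_y\in E$ be the linear functions on $M/tM$ which send $\vp\,dx/x$ to the
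coefficients of $1$, $x$, $y$ in $\vp$. The coefficients of $x$, $y$ and $xy$ in the
displayed sum are $B(c_0,c_x)$, $-B(c_0,c_y)$ and $-2B(c_x,c_y)$. So $c_0,c_x,c_y$ span
an isotropic subspace. On each of the two components through the node
$\omega_{C_0}$ has degree $1$, so a section on that component, and with it its three
residues, is determined by its $1$-jet at the node. The isotropic subspace therefore
contains $E_a$. As this holds for all $a$, we get $B=0$, a contradiction.
\end{proof}

\begin{ex}\label{ex:sm}
Such graphs exist for $2\leq n\leq7$ and for $n=9$. Let $B$ be an alternating form
for which all $E_a$ are isotropic, and write $\perp$ for orthogonality.

For $n=3,5,7,9$ take the generalised Petersen graph with vertices $u_i,v_i$,
$i\in\Z/n$, edges $a_i=u_iu_{i+1}$ and $b_i=v_{i-1}v_{i+1}$, and spokes $u_iv_i$. The
relations at $u_i$ and $v_i$ show that $h=a_i+b_i+b_{i+1}$ does not depend on $i$, and
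that $h$ and the $b_i$ span $E$. The isotropic spaces of the spokes, of $a_{i+1}$ and of
$b_{i+2}$ give
\[
a_i\perp b_i,\,b_{i+1},\qquad a_i\perp a_{i+2},\qquad b_i\perp b_{i+2},\,b_{i+4}.
\]
Thus $h\perp a_i$, so $B(h,b_i)=-B(h,b_{i+1})$. As $n$ is odd, $h\perp E$. Now
$a_i\perp b_i$ becomes $b_i\perp b_{i+1}$, and then $a_i\perp a_{i+2}$ becomes
$b_i\perp b_{i+3}$. For $n\leq9$ any two indices differ by at most $4$ modulo $n$, so $B=0$.

For $n=2,4,6$ we use that the flow $B(a,\cdot)$ is supported on the graph $G_a$
obtained by deleting the ends of $a$ and their neighbours. A forest carries no
non-zero flow, so $B=0$ if all $G_a$ are forests. For the tetrahedron ($n=2$) and the
cube ($n=4$) the graph $G_a$ has at most two vertices. For $n=6$ take the cycle $\Z/9$
and three more vertices $w_0,w_1,w_2$, and join $i$ to $w_j$ if $i\equiv j$ modulo $3$. Up
to rotation there are two edges. For $a=\{0,1\}$ the graph $G_a$ is the path
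$3,4,5,6,7$ with $w_2$ attached to $5$, and for $a=\{0,w_0\}$ it is the path
$2,w_2,5,4,w_1,7$.
\end{ex}

\section{Gorenstein curves}
The two lists of graphs cover every $n\geq2$, and we obtain Stevens' theorem.

\begin{thm}\label{thm:main}
Let $g\geq3$ and let $\Gamma$ be a general self-associated set of $2g-2$ points in
$\P^{g-2}$. For $g\leq8$ and $g=10$ the set $\Gamma$ is a hyperplane section of a smooth
canonical curve, and its cone $L_{2g-2}^{g-1}$ is smoothable. For $g=9$ and $g\geq11$
the cone has $T^1_l=0$ for all $l<0$ and is not smoothable, and $\Gamma$ is not such a
hyperplane section.
\end{thm}

\begin{proof}
Put $n=g-1$. If $n\leq7$ or $n=9$, then by Example \ref{ex:sm} and Lemma \ref{lem:degen}
the Wahl map is injective for the general curve of genus $g$, which is not
hyperelliptic. So $\Gamma$ is a hyperplane section by Proposition \ref{prop:wahl}, and
its cone is smoothable by Section \ref{ssc:sweep}.

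If $n=8$ or $n\geq10$, then $\dim WV=2n^2-n$ by Example \ref{ex:nonsm} and Proposition
\ref{prop:graph}. Proposition \ref{prop:syz} gives the statements about the cone, and
by Section \ref{ssc:sweep} the set $\Gamma$ cannot be a hyperplane section.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris,
\textit{Geometry of algebraic curves, Vol. I}. Springer, New York, 1985.

\bibitem{BM} A. Beauville and J.-Y. M\'erindol,
\textit{Sections hyperplanes des surfaces K3}. Duke Math. J. \textbf{55} (1987), 873--878.

\bibitem{BK} B. Betti and L. Kayser,
\textit{Mukai lifting of self-dual points in $\P^6$}. arXiv:2406.02734.

\bibitem{CHM} C. Ciliberto, J. Harris and R. Miranda,
\textit{On the surjectivity of the Wahl map}. Duke Math. J. \textbf{57} (1988), 829--858.

\bibitem{CM} C. Ciliberto and R. Miranda,
\textit{On the Gaussian map for canonical curves of low genus}.
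Duke Math. J. \textbf{61} (1990), 417--443.

\bibitem{Co} A. B. Coble,
\textit{Associated sets of points}. Trans. Amer. Math. Soc. \textbf{24} (1922), 1--20.

\bibitem{De} P. Deligne,
\textit{Intersections sur les surfaces r\'eguli\`eres}. SGA 7 II, Expos\'e X,
Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem{DM} P. Deligne and D. Mumford,
\textit{The irreducibility of the space of curves of given genus}.
Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem{EP} D. Eisenbud and S. Popescu,
\textit{The projective geometry of the Gale transform}. J. Algebra \textbf{230} (2000), 127--173.

\bibitem{Gr} G.-M. Greuel,
\textit{On deformation of curves and a formula of Deligne}. In: Algebraic geometry
(La R\'abida, 1981), Lecture Notes in Math. \textbf{961}, Springer, 1982, 141--168.

\bibitem{IE} A. Iarrobino and J. Emsalem,
\textit{Some zero-dimensional generic singularities; finite algebras having small
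tangent space}. Compositio Math. \textbf{36} (1978), 145--188.

\bibitem{Mu} D. Mumford,
\textit{Pathologies IV}. Amer. J. Math. \textbf{97} (1975), 847--849.

\bibitem{Pe} I. Petrakiev,
\textit{On self-associated sets of points in small projective spaces}.
Comm. Algebra \textbf{37} (2009), 397--405.

\bibitem{Pi} H. C. Pinkham,
\textit{Deformations of algebraic varieties with $G_m$ action}. Ast\'erisque \textbf{20} (1974).

\bibitem{RO} \'A. D. R\'ios Ortiz,
\textit{Canonical curves from self-associated points}. arXiv:2612.13979.

\bibitem{Sc} M. Schlessinger,
\textit{On rigid singularities}. Rice Univ. Studies \textbf{59} (1973), 147--162.

\bibitem{St} J. Stevens,
\textit{Non-smoothable curve singularities}. arXiv:2504.00854.

\bibitem{Sz} R. Szafarczyk,
\textit{New elementary components of the Gorenstein locus of the Hilbert scheme of
points}. arXiv:2206.03732.

\bibitem{Wa} J. Wahl,
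\textit{The Jacobian algebra of a graded Gorenstein singularity}.
Duke Math. J. \textbf{55} (1987), 843--871.

\end{thebibliography}

\end{document}
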